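\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bt}{\mathbf{t}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qi}[1]{(#1)_\infty}

\title{Rodrigues Formula for Koornwinder Polynomials\\
and the Relativistic Calogero Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rodrigues formula of Ujino and Wadati for the Hi-Jack polynomials is
extended to the six-parameter Koornwinder polynomials. For each
$k=1,\dots,N$ we construct explicit $q$-difference operators, independent
of the partition, that add or remove a column of length $k$. This answers
a question of Kirillov and Noumi. The operators shift the four
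Askey--Wilson parameters, and we prove that raising is impossible without
such a shift. We also obtain an integral form of the Koornwinder
polynomials whose coefficients are integer polynomials in all six
parameters. Limits give Rodrigues formulas for the multivariable Wilson
and continuous Hahn polynomials, which diagonalize the relativistic
Calogero models, and for the $BC_N$ Jacobi polynomials. The Hi-Jack
formula is a further limit.
\end{abstract}

\noindent{\small KEYWORDS: Koornwinder polynomials, Rodrigues formula,
raising operators, relativistic Calogero model, Hi-Jack polynomials,
integrality}

\section{Introduction}

Two kinds of Rodrigues formula occur in elementary quantum mechanics. The
Hermite polynomials are produced by the powers of a single creation
operator. The Jacobi polynomials are produced by a chain of operators,
each of which raises the degree and also changes the coupling constants.
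In a system of $N$ particles the degree is replaced by a partition
$\lambda$, and a Rodrigues formula needs $N$ operators, one for each
possible length of a column of $\lambda$.

A formula of the first kind is known for the Calogero model,
\begin{equation}
 H_{\rm C}=\frac12\sum_{j=1}^N\Bigl(-\frac{\partial^2}{\partial X_j^2}
 +\omega^2X_j^2\Bigr)+\sum_{i<j}\frac{a(a-1)}{(X_i-X_j)^2}.
\end{equation}
Building on the work of Lapointe and Vinet on Jack polynomials \cite{LV1},
Ujino and Wadati \cite{UW} constructed generators $b_k^+$ that act on the
polynomial parts of its eigenfunctions, the Hi-Jack polynomials
$j_\lambda$, by
\begin{equation}\label{UW}
 b_k^+j_\lambda=\prod_{i=1}^k\bigl(\lambda_i+(k+1-i)a\bigr)\,
 j_{\lambda+1^k},\qquad \ell(\lambda)\le k<N.
\end{equation}
Together with an operator for the full column, these give all $j_\lambda$
and show that a normalized $j_\lambda$ has integral coefficients. They
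proposed extensions to the relativistic Calogero model and to other root
systems.

The $j_\lambda$ are Lassalle's generalized Hermite polynomials, and their
orthogonality is now well understood \cite{UW2,BF}. Formulas of the first
kind are also known for the multivariable Laguerre polynomials \cite{Ka}
and for the Macdonald polynomials \cite{KN,LV2}. All these families are
limits of the Koornwinder polynomials \cite{Ko}. So are the multivariable
Wilson and continuous Hahn polynomials, which diagonalize van Diejen's
relativistic Calogero models with confinement, and the $BC_N$ Jacobi
polynomials \cite{vD0,vD3}.

Kirillov and Noumi \cite{KN} asked for raising and lowering operators for
the Koornwinder polynomials. Koornwinder \cite{Ko2} recorded the problem
as open even for the $BC_N$ Jacobi polynomials and treated cases of rank
one and two. Sahi \cite{Sa2} treated the Askey--Wilson case $N=1$. For
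general $N$ the closest result we know is due to Rains \cite{Ra1,Ra2}. He
found difference operators that add or remove a \emph{full} column while
shifting the parameters. To reach the other partitions he combined them
with contour integral operators that change the number of variables. In
another direction, the nonsymmetric Koornwinder polynomials have creation
formulas in terms of intertwiners, which involve reflections
\cite{Sa1,CGR}. Raising operators are also known in the $q$-Whittaker
limit for the classical root systems \cite{DFK}. To our knowledge, no
difference operator independent of $\lambda$ that adds a column of
arbitrary length has been given in the Koornwinder, Wilson, continuous
Hahn or $BC_N$ Jacobi case.

The first aim of this paper is to construct such operators, and with them
a Rodrigues formula of the second kind. We use Rains' form of first-order
operators, and the idea of Lapointe and Vinet \cite{LV2} of removing
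unwanted terms with a conserved operator. The new ingredient is an operator
$R_k$ for which one conserved operator removes all the unwanted terms. The
second aim is to extend the integrality theorem to the Koornwinder
polynomials, and the third is to show that the parameter shift is forced.

In \S2 we fix the notation and state the known results that are used.
Section 3 gives the generators and the Rodrigues formula, reduces the
formula to three propositions, and states some consequences. The proofs
are in \S4, and \S5 is a summary.

\section{Models and Formulations}

Let $q,t$ and $\bt=(t_0,t_1,t_2,t_3)$ be indeterminates, and let $\F$ be an
algebraic closure of $\mathbb{Q}(q,t,\bt)$. We put
\[
 \tau=t_0t_1t_2t_3,\qquad s=(\tau/q)^{1/2},\qquad \bt'=q^{1/2}\bt .
\]
The value of $s$ attached to $\bt'$ is $qs$. We write
$(z;t)_n=\prod_{p=0}^{n-1}(1-zt^p)$, $\qi{z}=(z;q)_\infty$ and
$[z;u]=z+z^{-1}-u-u^{-1}$.

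Partitions have at most $N$ parts, $\ell(\lambda)$ is the number of nonzero
parts, and $\lambda+1^k$ is obtained by adding $1$ to
$\lambda_1,\dots,\lambda_k$. For $n\in\Z^N$ let $\|n\|=\sum_i|n_i|$. If
$k_1\ge k_2\ge\cdots$ are the column lengths of $\lambda$, we set
\begin{equation}
 c^-_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{k_j-i+1}),\qquad
 c^+_\lambda=\prod_{(i,j)\in\lambda}(1-\tau q^{\lambda_i+j-2}t^{2N-k_j-i}).
\end{equation}

Let $\Lambda$ be the ring of symmetric polynomials over $\F$ in
$y_i=x_i+x_i^{-1}$, $i=1,\dots,N$. If $f\in\Lambda$ has degree at most $d$
in $y$, its part of degree $d$ is identified with
$\lim_{\rho\to\infty}\rho^{-d}f(\rho x)$. The shift $x_i\to qx_i$ is denoted
by $T_i$. The $r$th elementary symmetric polynomial is $e_r$, and an
expression such as $e_r(x+w/x)$ has the $N$ arguments $x_i+w/x_i$.

For parameters in $(0,1)$ define
\begin{gather}
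 \Gamma_\bt(x)=\prod_i\frac{\qi{x_i^2}}{\prod_r\qi{t_rx_i}}
 \prod_{i<j}\frac{\qi{x_ix_j}}{\qi{tx_ix_j}},\qquad
 \Delta_A(x)=\prod_{i\ne j}\frac{\qi{x_i/x_j}}{\qi{tx_i/x_j}},\notag\\
 \langle f,g\rangle_\bt=\frac1{2^NN!}\oint_{|x_i|=1}
 fg\,\Gamma_\bt(x)\Gamma_\bt(x^{-1})\Delta_A(x)
 \prod_i\frac{dx_i}{2\pi{\rm i}x_i}.
\end{gather}
The Koornwinder polynomials $K_\lambda=K_\lambda(x;\bt)$ form the orthogonal
basis of $\Lambda$ that is monic and triangular in the dominance order
\cite{Ko}. Their coefficients are rational in the parameters and symmetric
in $t_0,\dots,t_3$. We abbreviate $K'_\lambda=K_\lambda(x;\bt')$. The
spectral variables are
\[
 \xi_i=\xi_i(\lambda)=s\,t^{N-i}q^{\lambda_i}.
\]

The conserved operators were found by van Diejen \cite{vD1,vD2}. Put
\[
 \alpha(z)=t^{-1/2}\frac{1-tz}{1-z},\qquad
 \beta(z)=\frac{\prod_r(1-t_rz)}{s(1-z^2)(1-qz^2)}.
\]
For $J\subseteq M\subseteq[N]=\{1,\dots,N\}$ and signs $\sigma_j=\pm1$,
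write $z_j=x_j^{\sigma_j}$ and
\[
 V^{\pm}_{\sigma J,M}=\prod_{j\in J}\beta(z_j)
 \prod_{\substack{j,j'\in J\\ j<j'}}
 \alpha(z_jz_{j'})\,\alpha\bigl((qz_jz_{j'})^{\pm1}\bigr)
 \prod_{\substack{j\in J\\ m\in M\setminus J}}\alpha(z_jx_m)\alpha(z_j/x_m).
\]
The operators
\begin{equation}\label{Ir}
 I_r=\sum_{\substack{J\cap L=\emptyset\\ |J|+|L|=r}}\
 \sum_{\sigma\in\{\pm1\}^{J\cup L}}(-1)^{|L|}\,
 V^+_{\sigma J,[N]}V^-_{\sigma L,[N]\setminus J}\prod_{j\in J}T_j^{\sigma_j},
 \qquad r=0,\dots,N,
\end{equation}
are diagonal in the basis $K_\lambda$. Their eigenvalues are given by
\begin{equation}\label{Iu}
 I(u)=\sum_{r=0}^N I_r\prod_{p=0}^{N-r-1}[st^p;u],\qquad
 I(u)K_\lambda=\prod_{i=1}^N[\xi_i(\lambda);u]\,K_\lambda .
\end{equation}

We need three results of van Diejen and Sahi \cite{vD2,Sa1}. The first is
duality. For a partition $\rho$ let $x_\rho=(t_0t^{N-i}q^{\rho_i})_{i=1}^N$.
Then $K_\lambda(x_\emptyset)\neq0$, and there is $\widehat K_\rho\in\Lambda$,
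independent of $\lambda$, with
\begin{equation}\label{dual}
 K_\lambda(x_\rho)=K_\lambda(x_\emptyset)\,\widehat K_\rho(\xi(\lambda)).
\end{equation}
The second is the Pieri rule, of which we use only the support:
\begin{equation}\label{pieri}
 e_r(y)K_\lambda\in{\rm span}\{K_\mu:\|\mu-\lambda\|\le r\}.
\end{equation}
The third is the norm formula
\begin{gather}
 h_\lambda(\bt):=\langle K_\lambda,K_\lambda\rangle_\bt
 =\prod_i\phi(\xi_i)\prod_{i<j}\Omega(\xi_i\xi_j)\Omega(\xi_i/\xi_j),
 \label{norm}\\
 \phi(\xi)=\frac{\qi{\xi^2}\qi{q\xi^2}}
 {\qi{s\xi}\qi{q\xi/s}\prod_{r<r'}\qi{t_rt_{r'}\xi/s}},\qquad
 \Omega(z)=\frac{\qi{z}\qi{qz}}{\qi{tz}\qi{qz/t}}.\notag
\end{gather}
For $\lambda=\emptyset$ it reduces to Gustafson's integral \cite{Gu},
\begin{equation}\label{gust}
 h_\emptyset(\bt)=\prod_{p=0}^{N-1}
 \frac{\qi{t}\qi{\tau t^{N-1+p}}}
 {\qi{q}\qi{t^{p+1}}\prod_{r<r'}\qi{t_rt_{r'}t^p}}.
\end{equation}

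We turn to first-order operators. Let $G(x)$ be a Laurent polynomial that
is invariant under permutations, but not necessarily under inversions, of
the variables. With $x^\sigma=(x_1^{\sigma_1},\dots,x_N^{\sigma_N})$ define
\begin{gather}
 (D[G]f)(x)=\sum_{\sigma\in\{\pm1\}^N}G(x^\sigma)A(x^\sigma)f(q^{1/2}x^\sigma),
 \qquad f\in\Lambda,\label{DG}\\
 A(x)=\prod_i\frac{x_i}{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j},\qquad
 H(x)=\prod_i x_i^{-2}\prod_{r=0}^3(1-t_rx_i).\notag
\end{gather}
Rains' operators for the full column are $D[1]$ and $D[H]$. He proved
\cite[\S2]{Ra2}
\begin{equation}\label{rains}
\begin{aligned}
 D[1]K_\mu&=q^{-|\mu|/2}\prod_{i=1}^N(1-q^{\mu_i}t^{N-i})\,K'_{\mu-1^N},\\
 D[H]K'_\lambda&=q^{-|\lambda|/2}\prod_{i=1}^N
 (1-\tau q^{\lambda_i}t^{N-i})\,K_{\lambda+1^N},
\end{aligned}
\end{equation}
where the first expression is zero if $\mu_N=0$.

Okounkov's interpolation polynomials $P^*_\lambda(x;u)\in\Lambda$ are monic
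and triangular, with coefficients in $\mathbb{Q}(q,t)[u^{\pm1}]$. They
satisfy \cite{Ok}, \cite[\S\S3, 5]{Ra1}
\begin{gather}
 K_\lambda-P^*_\lambda(x;t_0)\in
 {\rm span}\{P^*_\mu(x;t_0):\mu\subsetneq\lambda\},\label{binom}\\
 \prod_i[x_i;u]\;P^*_\lambda(x;qu)=P^*_{\lambda+1^N}(x;u),\label{mult}\\
 D\Bigl[\prod_i\frac{(1-u_1x_i)(1-u_2x_i)}{x_i}\Bigr]P^*_\lambda(x;q^{1/2}u_1)
 =q^{-|\lambda|/2}\prod_{i=1}^N(1-u_1u_2q^{\lambda_i}t^{N-i})\,
 P^*_\lambda(x;u_1).\label{diffeq}
\end{gather}
Rains also showed that the denominators of the coefficients of
$c^+_\lambda K_\lambda$ divide products of binomials $1-q^it^j$, up to
rational constants \cite[\S5]{Ra1}.

The part of degree $|\lambda|$ of both $P^*_\lambda$ and $K_\lambda$ is the
Macdonald polynomial $P_\lambda(x;q,t)$. The polynomial
$c^-_\lambda P_\lambda$ has coefficients in $\Z[q,t]$
\cite[Theorem 2.3]{KN}. Finally, the Kirillov--Noumi operator
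\begin{equation}\label{Mk}
 M_k=\sum_{|J|=k}\ \prod_{j\in J}x_j^{-1}\sum_{S\subseteq J}
 (-1)^{|S|}t^{\binom{|S|}2}\prod_{i\in S,\ j\notin S}
 \frac{tx_i-x_j}{x_i-x_j}\prod_{i\in S}T_i
\end{equation}
satisfies, for $\ell(\mu)=k$ \cite[Theorem 5.1]{KN},
\begin{equation}\label{KNlow}
 M_kP_\mu=d_k(\mu)P_{\mu-1^k},\qquad
 d_k(\mu)=\prod_{i=1}^k
 \frac{(1-q^{\mu_i}t^{k-i})(1-q^{\mu_i-1}t^{N+1-i})}{1-q^{\mu_i-1}t^{k+1-i}}.
\end{equation}

\section{Generators for the Koornwinder Polynomials}

Fix $1\le k\le N$. Throughout the paper
\begin{equation}
 l=N-k,\qquad w=\tau t^{l-1}.
\end{equation}
We introduce a first-order operator and a conserved operator,
\begin{equation}\label{RN}
 R_k=D\Bigl[H\cdot e_l\Bigl(x+\frac wx-v\Bigr)\Bigr],\qquad
 \cN_k=s^Nt^{\binom N2}\,I(qst^{l-1}).
\end{equation}
The constant $v$ is arbitrary. One may take $v=0$; the freedom is useful
only for taking limits. The generators are
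\begin{equation}\label{gen}
 b_k^+(\bt)=\gamma_k^{-1}\,\cN_kR_k,\qquad
 b_k^-=D\bigl[e_l(x^{-1})\bigr],
\end{equation}
where
$\gamma_k=q^{-k}(q^{-1};t^{-1})_l\prod_{r<r'}(t_rt_{r'};t)_l$.
Our main result is the following.

\begin{proposition}\label{main}
For every partition $\lambda$ with $\ell(\lambda)\le k$,
\begin{equation}\label{raise}
 b_k^+(\bt)K'_\lambda=q^{-3|\lambda|/2}\prod_{i=1}^k
 (1-q^{\lambda_i}t^{k+1-i})(1-\tau q^{\lambda_i}t^{2N-k-i})
 (1-\tau q^{\lambda_i+1}t^{N-1-i})\;K_{\lambda+1^k}.
\end{equation}
Moreover $b_k^-K_\mu=0$ if $\ell(\mu)<k$, and
\begin{equation}\label{lower}
 b_k^-K_\mu=q^{-|\mu|/2}d_k(\mu)\,K'_{\mu-1^k}\qquad\text{if }\ell(\mu)=k.
\end{equation}
For an arbitrary partition $\lambda$, with column lengths
$k_1\ge\dots\ge k_m$, the Rodrigues formula
\begin{equation}\label{rod}
 K_\lambda(x;\bt)=C_\lambda^{-1}\,b^+_{k_1}(\bt)\,b^+_{k_2}(q^{1/2}\bt)\cdots
 b^+_{k_m}(q^{(m-1)/2}\bt)\cdot1
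\end{equation}
holds, where
\[
 C_\lambda=c^-_\lambda c^+_\lambda\prod_{(i,j)\in\lambda}
 q^{-3(\lambda_i-j)/2}\,(1-\tau q^{\lambda_i+j-1}t^{N-1-i}).
\]
\end{proposition}

The raising relation rests on three propositions. We say that a
permutation invariant Laurent polynomial has \emph{weight at most $p$} if
all its monomials $x^n$ satisfy $\|n\|\le p$.

\begin{proposition}\label{support}
Let $G$ have weight at most $p$. Then $D[G]$ and $D[HG]$ preserve $\Lambda$.
If $K_\mu$ occurs in $D[HG]K'_\lambda$, or if $K'_\lambda$ occurs in
$D[G]K_\mu$, then $\|\lambda+1^N-\mu\|\le p$.
\end{proposition}

\begin{proposition}\label{null}
If $\ell(\lambda)\le k<N$ and $K_\mu$ occurs in $R_kK'_\lambda$, then
$\mu_{k+1}\le1$.
\end{proposition}

\begin{proposition}\label{coef}
If $\ell(\lambda)\le k$, the coefficient of $K_{\lambda+1^k}$ in
$R_kK'_\lambda$ is
\begin{equation}\label{coefeq}
 q^{-|\lambda|/2}\,\frac{\prod_{r<r'}(t_rt_{r'};t)_l}{(w;t)_l}\prod_{i=1}^k
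 \frac{(1-\tau q^{\lambda_i}t^{2N-k-i})(1-\tau q^{\lambda_i+1}t^{N-1-i})}
 {1-wq^{\lambda_i+1}t^{N-i}}.
\end{equation}
\end{proposition}

Let us derive \eqref{raise} from them. Suppose that $K_\mu$ occurs in
$R_kK'_\lambda$. By Proposition \ref{support},
$\|\lambda+1^N-\mu\|\le l$. If $\ell(\mu)\le k$, the last $l$ entries of
$\lambda+1^N-\mu$ are all equal to $1$. The other entries must then vanish,
so $\mu=\lambda+1^k$. If $\ell(\mu)>k$, then $\mu_{k+1}=1$ by Proposition
\ref{null}. Since $[\xi;u]=\xi^{-1}(1-\xi/u)(1-\xi u)$, eq.~\eqref{Iu} gives
\begin{equation}\label{Neig}
 \cN_kK_\mu=q^{-|\mu|}\prod_{i=1}^N
 (1-q^{\mu_i-1}t^{k+1-i})(1-wq^{\mu_i}t^{N-i})\,K_\mu .
\end{equation}
The factor with $i=k+1$ vanishes when $\mu_{k+1}=1$. Hence only
$\mu=\lambda+1^k$ survives, and its eigenvalue is
\[
 q^{-|\lambda|-k}(q^{-1};t^{-1})_l\,(w;t)_l
 \prod_{i=1}^k(1-q^{\lambda_i}t^{k+1-i})(1-wq^{\lambda_i+1}t^{N-i}).
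\]
Multiplying this by \eqref{coefeq} and dividing by $\gamma_k$, we obtain
\eqref{raise}.

For \eqref{rod} we add the columns from the shortest to the longest. When
column $j$ is added, $\tau$ is replaced by $q^{2(j-1)}\tau$ and the existing
rows have lengths $\lambda_i-j$, $i\le k_j$. The constant in \eqref{raise}
is then the product of the factors of $C_\lambda$ over the boxes of column
$j$. The statements about $b_k^-$ are proved in \S\ref{sslow}.

The Rodrigues formula leads to an integrality theorem. It replaces the
unspecified product of binomials in Rains' result by $c^-_\lambda$ and
excludes numerical denominators.

\begin{proposition}\label{integral}
The coefficients of $c^-_\lambda c^+_\lambda K_\lambda(x;\bt)$ lie in
$\Z[q,t,t_0,t_1,t_2,t_3]$.
\end{proposition}

The generators differ from those in \eqref{UW} in that they shift the
parameters, and they share with them the restriction $\ell(\lambda)\le k$.
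Both features are unavoidable.

\begin{proposition}\label{nogo}
Let $\kappa_0,\dots,\kappa_3\in\frac12\Z$ and
$\widetilde K_\lambda=K_\lambda(x;q^{\kappa_0}t_0,\dots,q^{\kappa_3}t_3)$.
Let $B=\sum_nB_n(x)T^n$ be a finite sum over $n\in(\kappa_0+\Z)^N$, with
$B_n\in\F(x)$. Suppose that $1\le k\le m\le N$ and that
$B\widetilde K_\lambda$ is a nonzero multiple of $K_{\lambda+1^k}$ whenever
$\ell(\lambda)\le m$. Then $\kappa_0+\kappa_1+\kappa_2+\kappa_3=2$ and $m=k$.
\end{proposition}

In particular, at fixed generic parameters no $q$-difference operator with
rational coefficients adds a column to all $K_\lambda$ with
$\ell(\lambda)\le k$.

We now pass to the Calogero models. Put $q=e^{-\epsilon}$ and $t=q^a$, and
let $\epsilon\to0$. For parameters at which the limiting weights are
positive, the following limits exist \cite[\S4]{vD3}. They define the monic
polynomials $Q_\lambda(\nu_0,\dots,\nu_3)$ of three families.
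\begin{center}
\begin{tabular}{llll}
 family & $x_j$ & $(t_0,t_1,t_2,t_3)$ & $Q_\lambda$\\ \hline
 Wilson & $q^{z_j}$ & $(q^{\nu_0},q^{\nu_1},q^{\nu_2},q^{\nu_3})$
  & $\lim\epsilon^{-2|\lambda|}K_\lambda$\\
 continuous Hahn & $-{\rm i}q^{z_j}$
  & $({\rm i}q^{\nu_0},{\rm i}q^{\nu_1},-{\rm i}q^{\nu_2},-{\rm i}q^{\nu_3})$
  & $\lim(2{\rm i}\epsilon)^{-|\lambda|}K_\lambda$\\
 Jacobi & fixed & $(q^{\nu_0},q^{\nu_1},-q^{\nu_2},-q^{\nu_3})$
  & $\lim K_\lambda$
\end{tabular}
\end{center}
The rescaled $I_r$ tend to the conserved difference or differential
operators of these families \cite[\S5]{vD3}. Put $\nu=\sum_r\nu_r$ and
$\eta=\nu+(l-1)a$. By \eqref{Neig}, the conserved operator
$\bar\cN_k=\lim\epsilon^{-2N}\cN_k$ acts on $Q_\mu$ by
\begin{equation}\label{Nbar}
 \prod_{i=1}^N\bigl(\mu_i-1+(k+1-i)a\bigr)\bigl(\mu_i+\eta+(N-i)a\bigr).
\end{equation}
For each family we define an operator $\bar R_k$ and numbers $g_p$. In the
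Wilson case, $g_p=\prod_{r<r'}(\nu_r+\nu_{r'}+pa)$ and
\[
 \bar R_kf=\sum_\sigma e_l(z^2-\eta\sigma z)
 \prod_i\frac{\prod_r(\nu_r+\sigma_iz_i)}{2\sigma_iz_i}
 \prod_{i<j}\Bigl(1+\frac a{\sigma_iz_i+\sigma_jz_j}\Bigr)
 f\Bigl(z+\frac\sigma2\Bigr).
\]
In the continuous Hahn case,
$g_p=-\prod_{r=0,1}\prod_{r'=2,3}(\nu_r+\nu_{r'}+pa)$ and
\[
 \bar R_kf=\sum_\sigma e_l\Bigl(z-\frac{\eta\sigma}2\Bigr)
 \prod_i\psi_{\sigma_i}(z_i)
 \prod_{\sigma_i=1,\ \sigma_j=-1}\Bigl(1+\frac a{z_i-z_j}\Bigr)
 f\Bigl(z+\frac\sigma2\Bigr),
\]
with $\psi_1(z)=(\nu_0+z)(\nu_1+z)$ and $\psi_{-1}(z)=-(\nu_2-z)(\nu_3-z)$.
In the Jacobi case put $\nu_+=\nu_0+\nu_1$ and $\nu_-=\nu_2+\nu_3$. Then
$g_p=16(\nu_++pa)(\nu_-+pa)$, and $\bar R_k$ is the coefficient of $\zeta^k$
in
\begin{equation}\label{jac}
 \frac1{\prod_{i<j}(y_i-y_j)}
 \det_{i,j}\Bigl[(y_j+\zeta)\,\Theta_{N-i}(y_j)-\eta(y_j^2-4)y_j^{N-i}\Bigr],
\end{equation}
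where
$\Theta_n(y)=(y^2-4)(y^n\partial_y+any^{n-1})
+\bigl(\nu_+(y+2)+\nu_-(y-2)\bigr)y^n$.

\begin{proposition}\label{limits}
In each of the three families, for $\ell(\lambda)\le k$,
\begin{multline}\label{limeq}
 \bar\cN_k\bar R_k\,Q_\lambda(\nu_0+\tfrac12,\dots,\nu_3+\tfrac12)
 =(-1)^l\prod_{p=0}^{l-1}(1+pa)g_p
 \prod_{i=1}^k\Bigl\{\bigl(\lambda_i+(k+1-i)a\bigr)\\
 \times\bigl(\lambda_i+\nu+(2N-k-i)a\bigr)
 \bigl(\lambda_i+1+\nu+(N-1-i)a\bigr)\Bigr\}\,
 Q_{\lambda+1^k}(\nu_0,\dots,\nu_3).
\end{multline}
The Hi-Jack relation \eqref{UW} is a scaling limit of the Jacobi case.
\end{proposition}

Iterating \eqref{limeq} as in \eqref{rod} gives a Rodrigues formula for each
family.

\section{Proofs}

\subsection{Selection rule}

We prove Proposition \ref{support}. For $j\in\Z\setminus\{0\}$ let
$p_j=\sum_ix_i^j$. A permutation invariant $G$ of weight at most $p$ is a
linear combination of products $p_{j_1}\cdots p_{j_r}$ with
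$\sum|j_i|\le p$. Indeed, such a product is a nonzero multiple of the orbit
sum of $x_1^{j_1}\cdots x_r^{j_r}$ (for $r\le N$), plus orbit sums with fewer
nonzero exponents and no greater weight. The claim follows by induction on
$r$.

For $j>0$ the function $\pi_j=p_j+p_{-j}$ lies in $\Lambda$ and has degree
$j$ in $y$. It is therefore a combination of products
$e_{r_1}(y)e_{r_2}(y)\cdots$ with $\sum r_i\le j$. By \eqref{pieri},
multiplication by $\pi_j$ moves the label of a Koornwinder polynomial by a
distance of at most $j$. From \eqref{DG}, for any permutation invariant $F$,
\[
 \pi_j\circ D[F]=D[(p_j+p_{-j})F],\qquad
 D[F]\circ\pi_j=D[(q^{j/2}p_j+q^{-j/2}p_{-j})F].
\]
Since $q^j\ne1$, each of $D[p_jF]$ and $D[p_{-j}F]$ is a linear combination
of $\pi_j\circ D[F]$ and $D[F]\circ\pi_j$. The proposition holds for $G=1$
by \eqref{rains}. It follows for $G=p_{j_1}\cdots p_{j_r}$ by induction on
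$r$ and the triangle inequality. \hfill$\Box$

\subsection{Vanishing of the second box}

Proposition \ref{support} still allows $\mu_{k+1}=2$. We show that the
choice $w=\tau t^{l-1}$ excludes this. For $k<N$ and $h\ge-1$ let
\[
 U_h={\rm span}\{K_\mu:\mu_{k+1}\le h\}\subseteq\Lambda .
\]

\begin{lemma}\label{filt}
For every $u\in\F^\times$, the $P^*_\mu(x;u)$ with $\mu_{k+1}\le h$ form a
basis of $U_h$. So do the $K'_\mu$ with $\mu_{k+1}\le h$. For $f\in\Lambda$,
\begin{equation}\label{divide}
 \prod_i[x_i;u]\;f\in U_{h+1}\iff f\in U_h .
\end{equation}
\end{lemma}

The set of partitions with $\mu_{k+1}\le h$ is closed under passing to
subdiagrams. So \eqref{binom} gives the first assertion for $u=t_0$, and by
symmetry for $u=t_1$. The coefficient of $P^*_\mu(x;t_0)$ in
$P^*_\lambda(x;t_1)$ therefore vanishes if $\lambda_{k+1}\le h<\mu_{k+1}$.
The transition matrix is unitriangular and its entries are Laurent
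polynomials in $t_0,t_1$. We may thus replace $t_1$ by any $u\ne0$, which
gives the first assertion in general. Eq.~\eqref{binom} for $\bt'$ then gives
the second. For \eqref{divide}, expand $f$ in the $P^*_\mu(x;qu)$ and use
\eqref{mult}. \hfill$\Box$

\medskip
For $\mathbf u=(u_1,\dots,u_{2d})\in(\F^\times)^{2d}$ put
$F_{\mathbf u}=\prod_ix_i^{-d}\prod_{r=1}^{2d}(1-u_rx_i)$.

\begin{lemma}\label{key}
Let $d\ge1$ and $h\ge0$. If $u_1\cdots u_{2d}\,q^ht^{l-1}=1$, then
$D[F_{\mathbf u}]\,U_h\subseteq U_{h+d-2}$.
\end{lemma}

We use induction on $d$, for all $h$ at once. For $d=1$, apply
\eqref{diffeq} to the basis $P^*_\mu(x;q^{1/2}u_1)$ of $U_h$. The factor with
$i=k+1$ is $1-u_1u_2q^{\mu_{k+1}}t^{l-1}$, which vanishes if $\mu_{k+1}=h$.
So the image lies in $U_{h-1}$.

Assume the lemma for $d$. Let $\mathbf u^+=(\mathbf u,u_{2d+1},u_{2d+2})$
satisfy the hypothesis for $d+1$ and $h$. Suppose first that
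$u_{2d+1}u_{2d+2}=q^{j+1}$ for an integer $j\ge0$, and write
$u_{2d+1}=cq^j$, $u_{2d+2}=q/c$. The function
\[
 \Phi_j(x;c)=\prod_i(cx_i;q)_j(c/x_i;q)_j\in\Lambda
\]
is a nonzero constant times a product of $j$ factors of the form
$\prod_i[x_i;u]$. It satisfies
\[
 \frac{\Phi_{j+1}(q^{1/2}x;q^{-1/2}c)}{\Phi_j(x;c)}
 =\prod_i(1-cq^jx_i)\Bigl(1-\frac c{qx_i}\Bigr)
 =\Bigl(-\frac cq\Bigr)^N\frac{F_{\mathbf u^+}(x)}{F_{\mathbf u}(x)}.
\]
As $\Phi_j(x^\sigma;c)=\Phi_j(x;c)$, it follows that
\begin{equation}\label{conj}
 D[F_{\mathbf u}]\bigl(\Phi_{j+1}(\,\cdot\,;q^{-1/2}c)f\bigr)
 =(-c/q)^N\,\Phi_j(x;c)\,D[F_{\mathbf u^+}]f .
\end{equation}
Let $f\in U_h$. By \eqref{divide}, the argument on the left lies in
$U_{h+j+1}$. Also $u_1\cdots u_{2d}\,q^{h+j+1}t^{l-1}=1$. By the induction
hypothesis the left side of \eqref{conj} lies in $U_{h+j+d-1}$. Removing the
$j$ factors of $\Phi_j$ with \eqref{divide}, we get
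$D[F_{\mathbf u^+}]f\in U_{h+d-1}$.

It remains to drop the assumption on $u_{2d+1}u_{2d+2}$. For fixed $f$, the
condition $D[F_{\mathbf u^+}]f\in U_{h+d-1}$ is a system of polynomial
equations in $\mathbf u^+$. Eliminate $u_1$ by the hypothesis of the lemma,
and put $u_{2d+2}=\theta/u_{2d+1}$. The equations become Laurent polynomials
in $\theta,u_2,\dots,u_{2d+1}$. They vanish for $\theta=q,q^2,\dots$ and all
values of the other variables, so they vanish identically. \hfill$\Box$

\medskip
We can now prove Proposition \ref{null}. For $\zeta\in\F$ factor
\[
 x+w/x+\zeta=wx^{-1}(1-u_5x)(1-u_6x),\qquad u_5u_6=1/w .
\]
Then $H\prod_i(x_i+w/x_i+\zeta)=w^NF_{\mathbf u}$ with
$\mathbf u=(t_0,t_1,t_2,t_3,u_5,u_6)$. The product of these six numbers is
$\tau/w=t^{1-l}$. By Lemma \ref{key} with $d=3$ and $h=0$, the operator
$D[H\prod_i(x_i+w/x_i+\zeta)]$ maps $U_0$ into $U_1$ for every $\zeta$.
Replacing $\zeta$ by $\zeta-v$ and taking the coefficient of $\zeta^k$, we
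get $R_kU_0\subseteq U_1$. Finally $K'_\lambda\in U_0$ by Lemma \ref{filt}.
\hfill$\Box$

\subsection{Lowering operators}\label{sslow}

Let $\ell(\mu)\le k$, and suppose that $K'_\lambda$ occurs in $b_k^-K_\mu$.
Each $i>\ell(\mu)$ contributes at least $1$ to $\|\lambda+1^N-\mu\|$, which
is at most $l$ by Proposition \ref{support}. Hence $\ell(\mu)=k$ and
$\lambda=\mu-1^k$.

To find the constant we compare the parts of degree $|\mu|-k$. In
\eqref{DG} put $S=\{i:\sigma_i=1\}$, replace $x$ by $\rho x$, and let
$\rho\to\infty$. The three factors of the summand are asymptotic to
\begin{gather*}
 \rho^l\,e_l(x_j:j\notin S),\qquad
 \frac{\rho^{-N}}{x_1\cdots x_N}(-1)^{|S|}t^{\binom{|S|}2}
 \prod_{i\in S,\ j\notin S}\frac{tx_i-x_j}{x_i-x_j},\qquad
 \rho^{|\mu|}q^{-|\mu|/2}\prod_{i\in S}T_i\,P_\mu(x),
\end{gather*}
except that the first factor is $o(\rho^l)$ when $|S|>k$. Since
\[
 \frac{e_l(x_j:j\notin S)}{x_1\cdots x_N}
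 =\sum_{J\supseteq S,\ |J|=k}\ \prod_{j\in J}x_j^{-1},
\]
the part of degree $|\mu|-k$ of $b_k^-K_\mu$ is $q^{-|\mu|/2}M_kP_\mu$. Now
\eqref{KNlow} gives \eqref{lower}. \hfill$\Box$

\medskip
We also need a deformation of $b_k^-$.

\begin{lemma}\label{deform}
If $\ell(\mu)\le k$, then
$D[e_l(x^{-1}+zx)]K_\mu=(z;t)_l\,b_k^-K_\mu$ for all $z$.
\end{lemma}

Both sides are polynomials in $z$ of degree at most $l$, and they agree at
$z=0$. It suffices to show that the left side vanishes at $z=t^{-p}$ for
$0\le p<l$. Take $u_1u_2=t^{-p}$ in \eqref{diffeq}. If $\ell(\lambda)\le k$,
the factor with $i=N-p>k$ is zero. By Lemma \ref{filt}, the operator
$D[\prod_i(x_i^{-1}+t^{-p}x_i+\zeta)]$ with $\zeta=-u_1-u_2$ therefore
annihilates $U_0$. As $\zeta$ is arbitrary, so does its coefficient of
$\zeta^k$. \hfill$\Box$

\subsection{Normalization}

We prove Proposition \ref{coef}. The next lemma is Rains' adjointness
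relation \cite{Ra2} with a factor $G$ inserted, and the proof follows his.

\begin{lemma}\label{adj}
Let the parameters lie in $(0,1)$, and put $G^*(x)=G(q^{-1/2}x^{-1})$. Then
$\langle D[HG]f,g\rangle_\bt=q^{N/2}\langle f,D[G^*]g\rangle_{\bt'}$ for
$f,g\in\Lambda$.
\end{lemma}

The definitions give
\begin{equation}\label{pearson}
 H(x)A(x)\Gamma_\bt(x)=\frac{\Gamma_{\bt'}(q^{1/2}x)}{x_1\cdots x_N},\qquad
 A(x)\Gamma_{\bt'}(x)=x_1\cdots x_N\,\Gamma_\bt(q^{1/2}x).
\end{equation}
The $2^N$ terms of \eqref{DG} contribute equally to the inner product, so
\[
 \langle D[HG]f,g\rangle_\bt=\frac1{N!}\oint
 \frac{G(x)f(q^{1/2}x)g(x)}{x_1\cdots x_N}\,
 \Gamma_{\bt'}(q^{1/2}x)\Gamma_\bt(x^{-1})\Delta_A(x)
 \prod_i\frac{dx_i}{2\pi{\rm i}x_i}.
\]
The integrand has no pole with $1\le|x_1|=\dots=|x_N|\le q^{-1/2}$. We dilate
the torus to radius $q^{-1/2}$ and substitute $x\to q^{-1/2}x^{-1}$, which
leaves $\Delta_A$ unchanged. The integrand becomes
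\[
 q^{N/2}x_1\cdots x_N\,G^*(x)f(x)g(q^{1/2}x)\,
 \Gamma_\bt(q^{1/2}x)\Gamma_{\bt'}(x^{-1})\Delta_A(x).
\]
The second identity in \eqref{pearson} completes the proof. \hfill$\Box$

\medskip
Put $\mu=\lambda+1^k$, so that $\|\lambda+1^N-\mu\|=l$. The difference
$e_l(x+w/x-v)-e_l(x+w/x)$ has weight less than $l$. By Proposition
\ref{support} it does not affect the coefficient of $K_\mu$, and we may take
$v=0$. That coefficient is rational in $q^{1/2},t,\bt$, so we may compute it
for generic parameters in $(0,1)$. For $G=e_l(x+w/x)$ we have
$G^*=q^{-l/2}e_l(x^{-1}+qwx)$. By Lemmas \ref{adj} and \ref{deform} and
eq.~\eqref{lower}, the coefficient equals
\begin{equation}\label{pre}
 \frac{\langle R_kK'_\lambda,K_\mu\rangle_\bt}{h_\mu(\bt)}
 =q^{-|\lambda|/2}\,(qw;t)_l\,d_k(\mu)\,\frac{h_\lambda(\bt')}{h_\mu(\bt)}.
\end{equation}

Write $\xi_i=\xi_i(\mu)$. The spectral variables of $K'_\lambda$ are $\xi_i$
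for $i\le k$ and $q\xi_j=qst^{N-j}$ for $j>k$. We sort the factors of
$h_\lambda(\bt')/h_\mu(\bt)$, as given by \eqref{norm}, into four groups.

(i) The factors of pairs $i<j\le k$ cancel.

(ii) The factor $\phi$ of an index $i\le k$ contributes
$(1-s\xi_i)/(1-\xi_i/s)$.

(iii) We have $\Omega(qz)/\Omega(z)=(1-tz)(1-qz/t)/\{(1-z)(1-qz)\}$. For
fixed $i\le k$ the product over $j>k$ therefore telescopes to
\[
 \frac{(1-st^l\xi_i)(1-qs\xi_i/t)}{(1-s\xi_i)(1-qst^{l-1}\xi_i)}\cdot
 \frac{\bigl(1-\xi_i/(qst^{l-1})\bigr)(1-\xi_i/s)}
 {\bigl(1-t\xi_i/(qs)\bigr)\bigl(1-\xi_i/(st^l)\bigr)}.
\]

(iv) The factors whose indices all exceed $k$ form the ratio
$h_\emptyset(\bt')/h_\emptyset(\bt)$ in $l$ variables. By \eqref{gust} this
ratio is $\prod_{r<r'}(t_rt_{r'};t)_l/\{(w;t)_l(qw;t)_l\}$.

In the same variables \eqref{KNlow} reads
\[
 d_k(\mu)=\prod_{i=1}^k
 \frac{\bigl(1-\xi_i/(st^l)\bigr)\bigl(1-t\xi_i/(qs)\bigr)}
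 {1-\xi_i/(qst^{l-1})}.
\]
So \eqref{pre} reduces to
\[
 q^{-|\lambda|/2}\,\frac{\prod_{r<r'}(t_rt_{r'};t)_l}{(w;t)_l}
 \prod_{i=1}^k\frac{(1-st^l\xi_i)(1-qs\xi_i/t)}{1-qst^{l-1}\xi_i}.
\]
Since $s\xi_i=\tau q^{\lambda_i}t^{N-i}$ for $i\le k$, this is
\eqref{coefeq}. The proof of Proposition \ref{main} is now complete.
\hfill$\Box$

\medskip
As an illustration take $N=2$, $k=1$, $v=0$ and
$\prod_r(1-t_rx)=1+\tau x^4$, so that
$\prod_{r<r'}(1-t_rt_{r'})=(1+\tau)(1-\tau)^2$. Let $\chi_\lambda$ be the
characters of $Sp(4)$. Here $K_{(1)}=\chi_{(1)}$, and \eqref{DG} and
\eqref{rains} give directly
\begin{align*}
 R_1\cdot1&=(1-\tau^2)(1-\tau t)\chi_{(1)}+\tau(1-\tau)(1-t)\chi_{(2,1)},\\
 K_{(2,1)}&=\chi_{(2,1)}+\frac{(1+\tau)(q-t)}{1-\tau qt}\chi_{(1)}.
\end{align*}
The coefficient of $K_{(1)}$ in $R_1\cdot1$ is thus
$(1-\tau^2)(1-\tau t^2)(1-\tau q)/(1-\tau qt)$, in agreement with
\eqref{coefeq}.

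\subsection{Integrality}

We prove Proposition \ref{integral}. We must show that
$c^-_\lambda c^+_\lambda K_\lambda$ is integral at each prime element
$\varpi$ of $\Z[q,t,\bt]$. Rains' result quoted in \S2 covers $\varpi=q$,
$\varpi=t$, and every $\varpi$ that involves some $t_r$. So let $\varpi$ be
any other prime of $\Z[q,t]$, possibly a prime number. We show that
$c^-_\lambda K_\lambda$ is integral at $\varpi$.

Extend the $\varpi$-adic valuation to $\F$. Extend it further to $\F(x)$ by
Gauss's lemma, giving a polynomial the least valuation of its coefficients.
Then $q$, $t$, the $t_r$ and their square roots are units, and the shifts
$T_i^{\pm1/2}$ preserve the valuation. A binomial $1-\mathsf m$ is a unit
whenever the monomial $\mathsf m$ involves some $t_r$ or $x_i$. By
\eqref{Ir} and \eqref{DG}, the operators $\cN_k$ and $R_k$ (with $v=0$)
therefore have integral coefficients, at each of the parameter sets
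$q^{j/2}\bt$. Moreover $C_\lambda/c^-_\lambda$ is a unit. So is $\gamma_k$,
unless $\varpi=\pm(1-qt^p)$ for some $p\ge0$. Outside this case the claim
follows from \eqref{rod}.

Let $\varpi=1-qt^p$. We use the standard projection formula for
eigenfunctions of a triangular operator (cf.\ \cite[\S4]{vD3}). By
\eqref{Ir}, $I_1$ is a combination of the $T_i^{\pm1}-1$ with integral
coefficients. Hence $\mathcal L=st^{N-1}I_1/(1-q)$ preserves the integral
elements of $\Lambda$. Its eigenvalue on $K_\mu$ is
\[
 E_\mu=\sum_{i=1}^N
 \frac{\tau q^{-1}t^{2N-i-1}(q^{\mu_i}-1)+t^{i-1}(q^{-\mu_i}-1)}{1-q}
 \in\Z[q^{\pm1},t,\tau].
\]
At $(q,t,\tau)=(1,1,0)$ we have $E_\mu=|\mu|$ and $\varpi=0$. So
$E_\lambda-E_\mu$ is a unit when $|\mu|<|\lambda|$. The difference
$K_\lambda-P_\lambda(y_1,\dots,y_N)$ has degree less than $|\lambda|$, and is
thus a combination of the $K_\mu$ with $|\mu|<|\lambda|$. It follows that
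\[
 c^-_\lambda K_\lambda=\prod_{|\mu|<|\lambda|}
 \frac{\mathcal L-E_\mu}{E_\lambda-E_\mu}\;c^-_\lambda P_\lambda(y).
\]
The right side is integral, because $c^-_\lambda P_\lambda$ has coefficients
in $\Z[q,t]$. \hfill$\Box$

\subsection{Necessity of the shift}

We prove Proposition \ref{nogo}. A tilde marks objects attached to the
parameters $q^{\kappa_r}t_r$. With $\kappa=\sum_r\kappa_r$ we have
$\tilde s^2=q^\kappa s^2$.

Call a partition $\rho$ \emph{admissible} if, for each $n$ occurring in $B$,
the coefficient $B_n$ is regular at $x_\rho$ and $\rho+n-\kappa_01^N$ is a
partition. The second condition holds as soon as $\rho_N$ and all
$\rho_i-\rho_{i+1}$ are large. So the points $x_\rho$ with $\rho$ admissible
are Zariski dense. For such $\rho$ we have
$q^nx_\rho=\tilde x_{\rho+n-\kappa_01^N}$.

Let $\ell(\lambda)\le m$, and put $z_i=q^{\lambda_i}$ for $i\le m$. By
\eqref{dual} there are Laurent polynomials $\mathcal F_\rho$ and
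$\mathcal G_\rho$ in $z_1,\dots,z_m$ such that
\[
 \frac{K_{\lambda+1^k}(x_\rho)}{K_{\lambda+1^k}(x_\emptyset)}
 =\mathcal F_\rho(z),\qquad
 \frac{(B\widetilde K_\lambda)(x_\rho)}
 {\widetilde K_\lambda(\tilde x_\emptyset)}=\mathcal G_\rho(z).
\]
They are elements of $\Lambda$ evaluated at $\xi(\lambda+1^k)$ and at
$\tilde\xi(\lambda)$, respectively. Put $\theta_i=1$ for $i\le k$ and
$\theta_i=0$ otherwise. Then $\mathcal F_\rho$ and $\mathcal G_\rho$ are
invariant under
\[
 z_i\to q^{-2\theta_i}(st^{N-i})^{-2}z_i^{-1}\qquad\text{and}\qquad
 z_i\to q^{-\kappa}(st^{N-i})^{-2}z_i^{-1},
\]
respectively.

Suppose that $\kappa\ne2\theta_i$ for some $i\le m$. Choose an admissible
$\rho_0$ such that neither $K_{1^{i-1}+1^k}$ nor $K_{1^i+1^k}$ vanishes at
$x_{\rho_0}$. By hypothesis, $\mathcal G_\rho(q^\lambda)$ is
$\mathcal F_\rho(q^\lambda)$ times a nonzero constant that does not depend on
$\rho$. The points $z=q^\lambda$ are Zariski dense, so
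$\mathcal F_\rho/\mathcal F_{\rho_0}=\mathcal G_\rho/\mathcal G_{\rho_0}$ as
rational functions. This ratio has both symmetries, and is thus invariant
under $z_i\to q^{\kappa-2\theta_i}z_i$. Since $q$ is not a root of unity, the
ratio does not depend on $z_i$.

Now compare $\lambda=1^{i-1}$ with $\lambda=1^i$. We find that
$K_{1^{i-1}+1^k}$ and $K_{1^i+1^k}$ are proportional on a Zariski dense set,
which is impossible. Therefore $\kappa=2\theta_i$ for all $i\le m$. This
means $\kappa=2$ and $m=k$. \hfill$\Box$

\subsection{Limit transitions}

We prove Proposition \ref{limits}. Multiply \eqref{raise} by $\gamma_k$ and
use $1-q^c\sim\epsilon c$. All functions involved lie in the span of a fixed
finite set of rescaled $K_\mu$, and these tend to the linearly independent
$Q_\mu$. So it suffices to compare leading terms. The operator $\cN_k$ is
asymptotic to $\epsilon^{2N}\bar\cN_k$. The product in \eqref{raise} is
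asymptotic to $\epsilon^{3k}$ times the product over $i$ in \eqref{limeq}.
Also $(q^{-1};t^{-1})_l\sim(-\epsilon)^l\prod_{p=0}^{l-1}(1+pa)$. It remains
to expand $R_k$ and $\Pi=\prod_{r<r'}(t_rt_{r'};t)_l$.

In the Wilson case take $v=1+w$. Then
$x+w/x-v=-(1-x)(1-w/x)\sim\epsilon^2z(z-\eta)$. Expanding the other factors
of \eqref{DG} in the same way gives
\[
 R_k\sim\epsilon^{3N+2l}\bar R_k,\qquad \Pi\sim\epsilon^{6l}\prod_pg_p .
\]
Both sides are of order $\epsilon^{5k+7l+2|\lambda|}$, and \eqref{limeq}
follows.

In the continuous Hahn case take $v=0$. For $\sigma=\pm1$ we have
$x^\sigma+wx^{-\sigma}\sim2{\rm i}\epsilon(z-\sigma\eta/2)$. The one-variable
factor of $HA$ at $x^\sigma$ is asymptotic to
$2{\rm i}\epsilon^2\psi_\sigma(z)$, and the pair factors with
$\sigma_i=\sigma_j$ tend to $1$. Hence
\[
 R_k\sim(2{\rm i}\epsilon^2)^N(2{\rm i}\epsilon)^l\bar R_k,\qquad
 \Pi\sim(2{\rm i})^{2l}\epsilon^{4l}\prod_pg_p .
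\]
Both sides carry the factor
$(2{\rm i})^{k+2l+|\lambda|}\epsilon^{4k+5l+|\lambda|}$, and \eqref{limeq}
follows.

In the Jacobi case take $v=0$. With $y(x)=x+x^{-1}$ we have
\[
 \frac{1-tx_ix_j}{1-x_ix_j}
 =t^{1/2}\,\frac{y(t^{1/2}x_i)-y(t^{1/2}x_j)}{y_i-y_j}.
\]
For a Laurent polynomial $f$ in one variable, the Vandermonde identity then
gives
\[
 D\Bigl[\prod_if(x_i)\Bigr]=\frac{t^{N(N-1)/4}}{\prod_{i<j}(y_i-y_j)}
 \det_{i,j}\Bigl[\frac{x_j}{1-x_j^2}\sum_{\sigma=\pm1}\sigma f(x_j^\sigma)\,
 y(t^{\sigma/2}x_j)^{N-i}\,T_j^{\sigma/2}\Bigr].
\]
The operator $R_k$ is the coefficient of $\zeta^k$ for the choice
\begin{align*}
 f(x)&=x^{-2}\prod_r(1-t_rx)\cdot(x+w/x+\zeta)\\
 &=(y^2-4)\Bigl(1+\frac{\epsilon\nu_+x}{1-x}-\frac{\epsilon\nu_-x}{1+x}\Bigr)
 \Bigl(y+\zeta-\frac{\epsilon\eta}x\Bigr)+O(\epsilon^2).
\end{align*}
Since $y(q^{\sigma c/2}x)=y-\frac12\sigma c\epsilon(x-x^{-1})+O(\epsilon^2)$,
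each matrix entry is $\epsilon$ times the entry of \eqref{jac}, up to
$O(\epsilon^2)$. Hence $R_k\sim\epsilon^N\bar R_k$, while
$\Pi\sim\epsilon^{2l}\prod_pg_p$. Both sides are of order $\epsilon^{3N}$,
and \eqref{limeq} follows.

Finally, the Jacobi weight on $[-2,2]^N$ is
$\prod_i(2-y_i)^{\nu_+-1}(2+y_i)^{\nu_--1}\prod_{i<j}|y_i-y_j|^{2a}$. Put
$y=\delta X$ and $\nu_+=\nu_-=4\omega/\delta^2$, and let $\delta\to0$. The
normalized weight tends, with all its moments, to the squared ground state
of $H_{\rm C}$. Hence $\delta^{-|\lambda|}Q_\lambda\to j_\lambda(X)$
\cite{UW2,BF}, and the shift of the parameters disappears. With
$\zeta=4\hat\zeta/\delta$, the $(i,j)$ entry of \eqref{jac} is asymptotic to
$4\nu\delta^{N-i}$ times
\[
 X_j^{N-i}+\hat\zeta\Bigl(X_j^{N-i+1}
 -\frac1{2\omega}\bigl(X_j^{N-i}\partial_{X_j}+a(N-i)X_j^{N-i-1}\bigr)\Bigr).
\]
So $\bar R_k$ is of order $(4\nu)^N(\delta/4)^k$. By \eqref{Nbar},
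$\bar\cN_k$ is of order $\nu^N$, and $g_p\sim4\nu^2$. Divide \eqref{limeq} by
$(-4)^l\nu^{2N}\delta^{|\lambda|+k}\prod_p(1+pa)$. The operator on the left
then has a limit, and the right side tends to
$\prod_{i=1}^k(\lambda_i+(k+1-i)a)\,j_{\lambda+1^k}$. This is \eqref{UW}.
\hfill$\Box$

\section{Summary}

We have constructed $q$-difference operators that add or remove a column of
any length in the Koornwinder polynomials. They give a Rodrigues formula
in a fixed number of variables, with no reflections and no integrals. The
formula degenerates to formulas for the two relativistic Calogero models
and for the $BC_N$ Jacobi polynomials, and then to the Hi-Jack formula of
Ujino and Wadati. We have also proved that
$c^-_\lambda c^+_\lambda K_\lambda$ is integral in all six parameters, and
that a raising operator must change $t_0t_1t_2t_3$ by the factor $q^2$.

Some questions remain. The operator $b_k^+$ shifts each variable by up to
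$q^{\pm3/2}$. For $k=N$ Rains' operator $D[H]$ needs only $q^{\pm1/2}$, and
we have not determined the least possible order for $k<N$. The generators
of \cite{LV1,UW,KN} are sums over $k$-element subsets of the particles. A
form of $b_k^+$ of this type, free of the denominator $\gamma_k$, would give
a shorter proof of Proposition \ref{integral}. Operators that add a row, and
generators for the models with spin, are further problems.

\end{document}
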